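\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\Pow}{\mathcal P}
\newcommand{\cat}{{}^{\frown}}
\DeclareMathOperator{\dom}{dom}

\title{Lebesgue quasi-uniformities and orthocompactness\\ in normal spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every orthocompact space admits a Lebesgue quasi-uniformity, and every space that admits one is preorthocompact. The converses of these implications are the asymmetric counterparts of Stone's theorem on paracompactness, and examples of Kofner and K\"unzi show that they fail in general. We prove in ZFC that both fail for normal spaces. If there is a Luzin set then they fail for perfectly normal spaces as well.

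We also show that the first converse fails for countable covers. There is a zero-dimensional quasi-metrisable space that is not countably orthocompact, although each of its subspaces admits a Lebesgue quasi-uniformity.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

This article concerns what remains of Stone's theorem when symmetry is dropped. By \cite{Stone} the following are equivalent for a Hausdorff space: it is paracompact; it has a compatible uniformity for which every open cover is uniform; each of its open covers has an open star-refinement. In the theory of quasi-uniform spaces each of these conditions has a counterpart, see Chapter~5 of \cite{FL}. They are best expressed in terms of Junnila's \emph{neighbornets} \cite{Junnila}, the relations $V$ for which each $V(x)$ is a neighbourhood of $x$. A space is \emph{orthocompact} if each open cover is refined by a transitive neighbornet. It has the \emph{Lebesgue property}, that is it admits a Lebesgue quasi-uniformity, if each open cover is refined by the first term of a sequence of neighbornets satisfying $V_{k+1}^2 \subseteq V_k$. It is \emph{preorthocompact} if each open cover is refined by the square of a neighbornet. Thus
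\begin{equation} \label{chain}
\text{orthocompact} \quad\Longrightarrow\quad \text{Lebesgue property} \quad\Longrightarrow\quad \text{preorthocompact}.
\end{equation}

For arbitrary spaces neither implication can be reversed. Kofner constructs in \cite{Kofner80} a completely regular, perfect, subparacompact and quasi-metrisable space that is not orthocompact, and such a space has the Lebesgue property (Remark~\ref{kofner remark}). K\"unzi shows in \cite{Kunzi} that Fox's construction of a non-quasi-metrisable $\gamma$-space \cite{Fox} yields a preorthocompact space without the Lebesgue property.

These results leave two questions, to which we have found no answer in the literature. The first is whether normality restores Stone's theorem. Normality is automatic in the symmetric situation, so that it is the first hypothesis one would add. No example with the properties of Kofner's space can decide this question in ZFC, unless the product measure extension axiom is inconsistent. Indeed under that axiom first countable normal spaces are collectionwise normal \cite{Nyikos}, and collectionwise normal subparacompact spaces are paracompact. Our main result, Theorem~\ref{main}, gives a negative answer for both implications.
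\begin{quote}
\emph{There is a normal space with the Lebesgue property that is not orthocompact, and there is a normal preorthocompact space without the Lebesgue property.}
\end{quote}
Both spaces are zero-dimensional, and both are countable unions of closed paracompact subspaces. If a Luzin set exists, e.g.\ under the continuum hypothesis, then they can be taken perfectly normal (Corollary~\ref{luzin corollary}).

The second question is whether the Lebesgue property at least implies \emph{countable} orthocompactness. Kofner's space gives no information here because, being perfect, it is countably metacompact and hence countably orthocompact. Theorem~\ref{countable} shows that the answer is again negative, even for quasi-metrisable spaces all of whose subspaces have the Lebesgue property. In particular countable preorthocompactness does not imply countable orthocompactness.

All our spaces consist of many copies of one orthocompact space $Y$, together with a closed discrete set $D$. Adjoining a closed discrete set is a classical way of destroying orthocompactness, see \cite{HL} and \cite{Kofner80}. The difficulty lies in keeping normality. The neighbourhoods of the points of $D$ have to meet the copies of $Y$ in small sets, in order to defeat every transitive neighbornet. But unions of these small sets need not be closed, and so we have no direct way of shrinking a neighbourhood of $D$ to a closed one. We resolve this by modifying Bing's Example~H \cite{Bing}, so that neighbourhoods of sufficiently many points of $D$ always cover \emph{entire} copies of $Y$. A single combinatorial statement, Lemma~\ref{saturation}, then implies both normality and the failure of orthocompactness.

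\section*{Overview}
\addcontentsline{toc}{section}{Overview}

Section~\ref{neighbornets} recalls the properties in \eqref{chain}. It shows that the two weaker ones are preserved when a closed discrete set is adjoined whose neighbourhoods are `round' (Proposition~\ref{round}). In Section~\ref{blocks} we introduce `blocks', the spaces $Y$ mentioned above, and construct two families of them. The first is a combinatorial form of the Kofner plane (Proposition~\ref{baire block}). The second consists of Lindel\"of spaces built from well-founded trees (Proposition~\ref{lindelof block}). Section~\ref{gluing} describes how to glue copies of a block along a `scaffold'.

The last two sections each use one scaffold and are independent of each other. Section~\ref{normal section} contains the normal examples, and Section~\ref{countable section} treats countable covers.

\subsection*{Notation}
We work in ZFC and refer to \cite{Engelking} for general topology. Moreover:
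\begin{enumerate}[label=-]
\item for a relation $V \subseteq X \times X$ we write $V(x) = \{y \mid (x,y) \in V\}$ and $V(S) = \bigcup_{x \in S} V(x)$, and $V^n$ denotes the $n$-fold composite;
\item $\eta|n$ is the initial segment of length $n$ of a sequence $\eta$, and $\cat$ denotes concatenation;
\item for a finite sequence $t$ in a set $A$, of length $|t|$, the \emph{cylinder} $[t] \subseteq A^\omega$ consists of the extensions of $t$; the cylinders generate the \emph{product topology};
\item a space is \emph{zero-dimensional} if it has a base of clopen sets, and $\mathfrak c = 2^\omega$.
\end{enumerate}

\section{Neighbornets and round sets} \label{neighbornets}

The first part of this section fixes terminology, following \cite{FL} and \cite{Junnila}. The second part contains the criterion from which all our examples obtain their positive properties.

\subsection{Three covering properties}

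\begin{definition}
A \emph{neighbornet} on a space $X$ is a relation $V$ such that $V(x)$ is a neighbourhood of $x$ for each $x \in X$. It is \emph{transitive} if $V^2 \subseteq V$. A \emph{normal sequence} is a sequence $(V_k)_{k \in \omega}$ of neighbornets with $V_{k+1}^2 \subseteq V_k$, and $V$ is \emph{normal} if it contains the first term of a normal sequence. We say that $V$ \emph{refines} a cover $\C$ if each $V(x)$ is contained in a member of $\C$.
\end{definition}

Transitive neighbornets are normal, and both kinds restrict to subspaces. If $T$ is normal then for each $n$ there is a neighbornet $W$ with $W^n \subseteq T$. If $T$ is transitive (respectively normal) then $S^2 \subseteq T$ for some transitive (respectively normal) neighbornet $S$.

\begin{definition}
A family of open sets is \emph{interior-preserving} if each of its subfamilies has open intersection. A space is called
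\begin{enumerate}[label=-]
\item \emph{(countably) orthocompact} if each (countable) open cover has an interior-preserving open refinement;
\item a space with the \emph{Lebesgue property} if each open cover is refined by a normal neighbornet;
\item \emph{(countably) preorthocompact} if each (countable) open cover is refined by $V^2$ for some neighbornet $V$.
\end{enumerate}
\end{definition}

The normal neighbornets form the finest compatible quasi-uniformity. Hence the Lebesgue property means precisely that there is a compatible \emph{Lebesgue quasi-uniformity}, one for which each open cover is refined by an entourage. The following standard lemma gives the first implication of \eqref{chain}.

\begin{lemma} \label{interior preserving}
An open cover has an interior-preserving open refinement if and only if it is refined by a transitive neighbornet.
\end{lemma}
\begin{proof}
Given such a refinement, let $T(x)$ be the intersection of its members that contain $x$. Conversely if $T$ is transitive then any intersection of sets $T(x)$ contains $T(y)$ for each of its points $y$, so that it is open.
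\end{proof}

In particular paracompact spaces are orthocompact.

\begin{remark} \label{kofner remark}
We recall why a countably metacompact space with a compatible quasi-metric has the Lebesgue property. Given an open cover, let $O_n$ be the interior of the set of points $x$ whose ball $B(x, 2^{-n})$ lies in a member of the cover. The $O_n$ form an increasing open cover, so that there is an increasing closed cover by sets $H_n \subseteq O_n$. Let $m(x)$ be the least $n$ with $x \in H_n$. Then $W_k(x) = B(x, 2^{-m(x)-k}) \setminus \bigcup_{n < m(x)} H_n$ defines a normal sequence, and $W_0$ refines the cover. This applies to Kofner's space of \cite{Kofner80}.
\end{remark}

\subsection{Adjoining a round set}

\begin{definition}
Let $D$ be a closed discrete subset of a space $X$ and let $V$ be a neighbornet on $X \setminus D$. We call $D$ \emph{$V$-round} if each neighbourhood $N$ of each $x \in D$ contains a neighbourhood $N'$ of $x$ such that $V(N' \setminus D) \subseteq N$.
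\end{definition}

In part (c) below we use the quasi-metrisation theorem: a $T_1$-space is quasi-metrisable if it has a \emph{basic} normal sequence $(W_k)$, by which we mean that the sets $W_k(x)$ form a neighbourhood base at each point $x$. See Chapter~1 of \cite{FL}.

\begin{proposition} \label{round}
Let $D \subseteq X$ be $V$-round.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $X \setminus D$ is preorthocompact then so is $X$.
\item If $V$ is normal and $X \setminus D$ has the Lebesgue property then so has $X$.
\item Suppose that $X$ is $T_1$, that $X$ is first countable at the points of $D$, and that $X \setminus D$ has a basic normal sequence $(W_k)$ with $W_0 \subseteq V$. Then $X$ is quasi-metrisable.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\C$ be an open cover. For $x \in D$ choose neighbourhoods $N_0(x) \supseteq N_1(x) \supseteq \dotsb$ such that $N_0(x)$ lies in a member of $\C$, $N_0(x) \cap D = \{x\}$ and $V(N_{k+1}(x) \setminus D) \subseteq N_k(x)$.

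For (a) choose a neighbornet $W \subseteq V$ on $X \setminus D$ whose square refines $\C$, and extend it by $W(x) = N_1(x)$. Then $W^2(x) \subseteq N_1(x) \cup V(N_1(x) \setminus D) \subseteq N_0(x)$ for $x \in D$.

For (b) intersect two normal sequences, to obtain a normal sequence $(W_k)$ on $X \setminus D$ such that $W_0$ is contained in $V$ and refines $\C$. Extend it by $W_k(x) = N_k(x)$. The computation above shows that $W_{k+1}^2(x) \subseteq W_k(x)$ for $x \in D$.

For (c) extend the given sequence in the same way, with the $N_k(x)$ chosen to form a neighbourhood base at $x$.
\end{proof}

\section{Blocks} \label{blocks}

A block carries a neighbornet $V$ and a supply of increasing sequences of clopen sets, each of which $V$ can climb only one step at a time. We need blocks in which the transitive, or the normal, neighbornets cannot be restrained in this way.

\begin{definition} \label{block}
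A \emph{block} is a zero-dimensional orthocompact Hausdorff space $Y$ equipped with a neighbornet $V$ and with clopen sets $U^\theta_j$, for $j \in \omega$ and $\theta$ in an infinite set $\Theta$, such that
\[ V(U^\theta_j) \subseteq U^\theta_{j+1}. \]
We assume that $\Theta$ contains an element $*$ with $U^*_j = Y$ for all $j$. A neighbornet $T$ on $Y$ \emph{escapes} if for each $j$ there is $\theta \in \Theta$ with $T(U^\theta_0) \not\subseteq U^\theta_j$. The block is said to be
\begin{enumerate}[label=-]
\item of \emph{transitive type} if $V$ is normal and all transitive neighbornets escape;
\item of \emph{normal type} if all normal neighbornets escape.
\end{enumerate}
\end{definition}

Since $V$ is reflexive we have $U^\theta_j \subseteq U^\theta_{j+1}$. When describing a block we omit the index $*$.

\subsection{Kofner spaces}

The spaces below imitate the Kofner plane \cite{Kofner73}, with tangent discs replaced by unions of cylinders; for another combinatorial variant see \cite{KW}. Lemma~\ref{hereditarily orthocompact} and the category argument of Proposition~\ref{baire block} are modelled on Kofner's results for his plane (\cite{Kofner73}, \cite{Kofner80}).

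Fix $b \in \{1, 2\}$. Let $A$ be a set with a partial map $a \mapsto a'$, whose $i$-th iterate we denote by $a^{(i)}$, such that $a^{(i)} = a$ never holds for $i \geq 1$.

\begin{definition}
For $\eta \in A^\omega$ put $\delta(\eta, \eta) = 0$. If $\eta$ and $\nu$ first differ at the coordinate $m$ then put
\[ \delta(\eta, \nu) = \begin{cases} i\,b^{-m} & \text{if $\nu(m) = \eta(m)^{(i)}$ with $i \geq 1$;} \\ \infty & \text{if there is no such $i$.} \end{cases} \]
We write $B_k(\eta) = \{\nu \in [\eta|k] \mid \delta(\eta, \nu) \leq b^{-k}\}$.
\end{definition}

\begin{lemma} \label{delta}
\begin{enumerate}[label=\textup{(\alph*)}]
\item We have $\delta(\eta, \rho) \leq \delta(\eta, \nu) + \delta(\nu, \rho)$. Hence $B_{k+1}^2 \subseteq B_k$ if $b = 2$.
\item Let $Q$ be either $B_k(\eta)$ or $\{\nu \mid \delta(\eta, \nu) \leq r\}$, with $0 \leq r < \infty$. In the product topology $Q$ is closed and $Q \setminus \{\eta\}$ is open.
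\end{enumerate}
\end{lemma}
\begin{proof}
For (a) we may assume that both summands are finite and non-zero. Let $m$ and $m'$ be the coordinates of first difference of $(\eta, \nu)$ and $(\nu, \rho)$. If $m < m'$ then $\delta(\eta, \rho) = \delta(\eta, \nu)$, and if $m > m'$ then $\delta(\eta, \rho) = \delta(\nu, \rho)$. If $m = m'$ then $\rho(m) = \eta(m)^{(i + i')} \neq \eta(m)$, where $i$ and $i'$ are the exponents occurring in the two summands, so that equality holds.

For (b) notice that if $\nu$ first differs from $\eta$ at $m$ then $\delta(\eta, -)$ is constant on $[\nu|(m+1)]$. Hence this cylinder is either contained in $Q$ or disjoint from it.
\end{proof}

By (b) the sets $B_k(\eta)$ form a base of clopen neighbourhoods of $\eta$ for a topology on $A^\omega$ that refines the product topology. We denote the resulting zero-dimensional Hausdorff space by $K_b(A)$.

\begin{lemma} \label{hereditarily orthocompact}
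Every subspace $S$ of $K_b(A)$ is orthocompact.
\end{lemma}
\begin{proof}
Let $\C$ be a family of open subsets of $K_b(A)$ that covers $S$. Call a cylinder \emph{small} if it lies in a member of $\C$. If $\eta \in S$ lies in a small cylinder then let $T(\eta)$ be the largest small cylinder containing $\eta$. Otherwise let $T(\eta)$ be any $B_k(\eta)$ that lies in a member of $\C$.

Let $\nu \in T(\eta) \cap S$ with $\nu \neq \eta$. In the first case $T(\nu) = T(\eta)$. In the second case let $m$ be the coordinate at which $\nu$ first differs from $\eta$. Then $[\nu|(m+1)] \subseteq T(\eta)$ is small, while $[\nu|m] = [\eta|m]$ is not. Hence $T(\nu) = [\nu|(m+1)] \subseteq T(\eta)$. So the restriction of $T$ to $S$ is a transitive neighbornet that refines $\C$.
\end{proof}

\subsection{Blocks in the Baire space}

Take $A = \omega$ with $a' = a + 1$. For $t \in \omega^{<\omega}$ put
\[ U^t_j = \{\nu \in \omega^\omega \mid \delta(\eta, \nu) \leq j \text{ for some } \eta \in [t \cat 0]\}. \]

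\begin{proposition} \label{baire block}
Let $S \subseteq \omega^\omega$ be non-meagre in the product topology. The subspace $S$ of $K_b(\omega)$ is a block when equipped with the restriction of $V = B_0$ and the sets $U^t_j \cap S$. It is of normal type if $b = 1$ and of transitive type if $b = 2$. In the latter case, for every transitive neighbornet $T$ on $S$ there is a single $t$ such that $T(U^t_0 \cap S) \not\subseteq U^t_j$ for all $j$.
\end{proposition}
\begin{proof}
Whether $\nu \in U^t_j$ depends only on $\nu|(|t|+1)$, so that $U^t_j$ is clopen. The inclusion $V(U^t_j) \subseteq U^t_{j+1}$ follows from Lemma~\ref{delta}(a), as does the normality of $V$ for $b = 2$. With Lemma~\ref{hereditarily orthocompact} this shows that $S$ is a block. Notice that $U^t_0 = [t \cat 0]$ and that
\begin{equation} \label{far}
[t \cat l] \cap U^t_j = \emptyset \qquad \text{whenever } l > j\,b^{|t|}.
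\end{equation}

Let $W$ be a neighbornet on $S$. The sets $S_k = \{\eta \in S \mid B_k(\eta) \cap S \subseteq W(\eta)\}$ cover $S$. Hence some $S_k$ is dense, for the product topology, in a cylinder $[t]$, and we may assume that $|t| \geq k$. For each $l$ there is a point $\eta \in S_k \cap [t \cat l]$, and $[t \cat (l+1)] \subseteq B_k(\eta)$. By induction it follows that
\[ \emptyset \neq [t \cat l] \cap S \subseteq W^l(U^t_0 \cap S) \qquad \text{for all } l \geq 1. \]
If $T$ is transitive then take $W = T$, so that \eqref{far} gives the final assertion. If $b = 1$ and $T$ is normal then, given $j$, choose $W$ with $W^{j+1} \subseteq T$ and apply \eqref{far} to $l = j + 1$.
\end{proof}

Recall that a \emph{Luzin set} is an uncountable subset of $\omega^\omega$ that meets each nowhere dense set in a countable set. Such sets are non-meagre.

\begin{lemma} \label{luzin}
A Luzin set $S$ is hereditarily Lindel\"of as a subspace of $K_b(\omega)$.
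\end{lemma}
\begin{proof}
Let $\C$ be a family of open subsets of $K_b(\omega)$ and let $G$ be the union of the cylinders that lie in a member of $\C$. There are only countably many cylinders, so countably many members of $\C$ cover $G$. Each $B_k(\eta)$ contains the cylinders $[(\eta|m) \cat (\eta(m) + 1)]$ with $m \geq k$. Hence $\bigcup\C \setminus G$ lies in the boundary of $G$ for the product topology. This boundary is nowhere dense, so that it contains only countably many points of $S$.
\end{proof}

\subsection{Lindel\"of blocks}

To obtain normal blocks in ZFC we use an alphabet so large that a single letter can name a whole sequence. Diagonalisation then takes the place of category, as in Shelah's black boxes \cite{Shelah}.

Fix an element $o$ that is not a sequence. Put $Z_\alpha = \{o\} \cup \bigl(\bigcup_{\beta < \alpha} Z_\beta\bigr)^\omega$ for $\alpha < \omega_1$, and $Z = \bigcup_{\alpha < \omega_1} Z_\alpha$. Then $Z = \{o\} \cup Z^\omega$. The \emph{rank} of $z \in Z$ is the least $\alpha$ with $z \in Z_\alpha$. If $z \neq o$ then each entry $z(n)$ has smaller rank than $z$. In particular the partial map $z' = z(0)$, defined for $z \neq o$, has no cycles, and we use it to form $K_b(Z)$.

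For $\eta \in Z^\omega$ with $\eta(n) \neq o$ let
\[ s_n\eta = (\eta|n) \cat \eta(n) \in Z^\omega \]
be the result of replacing the tail $(\eta(n), \eta(n+1), \dotsc)$ of $\eta$ by the sequence $\eta(n)$. The $n$-th letter of $s_n\eta$ is $\eta(n)'$. Hence, whenever $s_n^l\eta$ is defined,
\begin{equation} \label{shift}
s_n^l\eta \in [\eta|n] \qquad \text{and} \qquad \delta(\eta, s_n^l\eta) = l\,b^{-n}.
\end{equation}
Let $R_k(\eta)$ be the smallest set that contains $\eta$ and is closed under the partial maps $s_n$ with $n \geq k$, and write $R = R_0$. These sets are countable, and $\nu \in R(\eta)$ implies $R(\nu) \subseteq R(\eta)$.

\begin{lemma} \label{compact}
Each $R_k(\eta)$ is compact in the product topology.
\end{lemma}
\begin{proof}
We have $R_n(s_n\eta) \subseteq [\eta|n]$, and we claim that
\[ R_k(\eta) = \{\eta\} \cup \bigcup \{R_n(s_n\eta) \mid n \geq k,\ \eta(n) \neq o\}. \]
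It suffices to see that the right-hand side is closed under $s_m$ for $m \geq k$. Let $\nu \in R_n(s_n\eta)$ be such that $s_m\nu$ is defined. If $m \geq n$ then $s_m\nu \in R_n(s_n\eta)$. If $m < n$ then $\nu|(m+1) = \eta|(m+1)$, so that $s_m\nu = s_m\eta$. This proves the claim.

Now use induction on the rank of the tail $(\eta(k), \eta(k+1), \dotsc) \in Z$. The tail of $s_n\eta$ that starts at $n$ is $\eta(n)$, which has smaller rank. Thus the sets $R_n(s_n\eta)$ in the union are compact. Since each cylinder around $\eta$ contains all but finitely many of them, $R_k(\eta)$ is compact too.
\end{proof}

\begin{definition}
The space $L_b$ has $Z^\omega \cup \{\infty\}$ as its set of points. The basic neighbourhoods of $\eta \in Z^\omega$ are the sets $V_k(\eta) = B_k(\eta) \cap R(\eta)$. Those of $\infty$ are the complements of finite unions of sets $R(\eta)$. We put $V_k(\infty) = L_b$, $V = V_0$ and, for $\zeta \in Z^\omega$,
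\[ U^\zeta_j = \{\nu \in R(\zeta) \mid \delta(\zeta, \nu) \leq j + 1\}. \]
\end{definition}

By Lemmas~\ref{delta}(b) and~\ref{compact} this defines a Hausdorff topology in which the sets $R(\eta)$, $V_k(\eta)$ and $U^\zeta_j$ are clopen. Thus $L_b$ is zero-dimensional. It is Lindel\"of because the neighbourhoods of $\infty$ have countable complements. Hence it is paracompact, and so normal and orthocompact.

\begin{lemma} \label{long paths}
For each neighbornet $W$ on $L_b$ there is $m \in \omega$ with the following property: for every $l \geq 1$ there is $\zeta \in Z^\omega$ such that $s_m^l\zeta$ is defined and belongs to $W^l(\zeta)$.
\end{lemma}
\begin{proof}
Choose $k \colon Z^\omega \to \omega$ with $V_{k(\eta)}(\eta) \subseteq W(\eta)$. By \eqref{shift}, if $k(\eta) = m$ and $s_m\eta$ is defined then $s_m\eta \in W(\eta)$. For $\eta$ with $k(\eta) = m$ let $\ell(\eta)$ be the largest $l$ such that $\eta, s_m\eta, \dotsc, s_m^l\eta$ are all defined and have $k$-value $m$. It exists because $s_m$ lowers the rank of the $m$-th letter. It suffices to show that $\ell$ is unbounded on some $k^{-1}(m)$.

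Suppose not. We define $\eta \in Z^\omega$ recursively. Given $\eta|m$ consider the set $P_m = [\eta|m] \cap k^{-1}(m)$. If it is empty then put $\eta(m) = o$. Otherwise choose $\nu_m \in P_m$ with $\ell(\nu_m)$ maximal and put
\[ \eta(m) = (\nu_m(m), \nu_m(m+1), \dotsc) \in Z. \]
Now let $m = k(\eta)$. Then $\eta \in P_m$, so that $\nu_m$ is defined and $s_m\eta = \nu_m$. Hence $\ell(\eta) = \ell(\nu_m) + 1$, which contradicts the choice of $\nu_m$.
\end{proof}

\begin{proposition} \label{lindelof block}
The Lindel\"of space $L_b$ is a block. It is of normal type if $b = 1$ and of transitive type if $b = 2$.
\end{proposition}
\begin{proof}
Lemma~\ref{delta}(a) and the transitivity of $R$ imply that $V(U^\zeta_j) \subseteq U^\zeta_{j+1}$, and that $(V_k)$ is a normal sequence if $b = 2$. We have $\zeta \in U^\zeta_0$ while, by \eqref{shift}, $s_m^l\zeta \notin U^\zeta_j$ whenever $l > (j+1)b^m$.

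Fix $j$. If $b = 2$ and $T$ is transitive then apply Lemma~\ref{long paths} to $W = T$, taking $l > (j+1)2^m$. If $b = 1$ and $T$ is normal then apply it to a neighbornet $W$ with $W^{j+2} \subseteq T$, taking $l = j + 2$. In both cases $s_m^l\zeta \in T(U^\zeta_0) \setminus U^\zeta_j$.
\end{proof}

\section{Gluing blocks along a scaffold} \label{gluing}

Throughout this section $Y$ is a block, with $V$ and $U^\theta_j$ as in Definition~\ref{block}. A scaffold tells each new point $x$ which copies of $Y$ to approach, and which of the sets $U^\theta_j$ to use in each of them.

\begin{definition} \label{scaffold}
A \emph{scaffold} for $Y$ consists of sets $I$ and $D$ and, for each $x \in D$, a proper filter $\F_x$ on $I$ and maps $\theta_x \colon I \to \Theta$ and $h_x \colon I \to \omega$, such that:
\begin{enumerate}[label=\textup{(S\arabic*)}]
\item $\{i \mid h_x(i) \geq k\} \in \F_x$ for all $k$;
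\item there is $F \in \F_x$ such that $I \setminus F \in \F_y$ for all $y \neq x$.
\end{enumerate}
The \emph{glued space} $X$ is the disjoint union of $D$ and $I \times Y$. The subset $I \times Y$ is open, and it is the topological sum of the \emph{copies} $\{i\} \times Y$. The basic neighbourhoods of $x \in D$ are the sets
\[ N(x, F, k) = \{x\} \cup \bigcup \bigl\{ \{i\} \times U^{\theta_x(i)}_{h_x(i) - k} \bigm| i \in F,\ h_x(i) \geq k \bigr\}, \]
where $F \in \F_x$ and $k \in \omega$.
\end{definition}

\begin{proposition} \label{glued}
The glued space $X$ is zero-dimensional, Hausdorff and preorthocompact. If $V$ is normal then $X$ has the Lebesgue property. If all subspaces of $Y$ are orthocompact then these conclusions hold for all subspaces of $X$.
\end{proposition}
\begin{proof}
The set $D$ is closed and discrete. Each copy $\{i\} \times Y$ is clopen because it misses $N(x, I, h_x(i) + 1)$ for all $x$. If $F$ is as in (S2) then $N(x, F, k)$ is clopen, since it meets each copy in a clopen set and misses $N(y, I \setminus F, 0)$ for all $y \neq x$. The same holds for all smaller members of $\F_x$. So $X$ is zero-dimensional and $T_1$, and hence Hausdorff.

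Let $V$ act on each copy separately. Then $V(N(x, F, k+1) \setminus D) \subseteq N(x, F, k)$, so that $D$ is $V$-round. The sum $I \times Y$ is orthocompact, and Proposition~\ref{round} applies. For the last assertion notice that, in any subspace of $X$, the trace of $D$ is round for the restriction of $V$.
\end{proof}

The next lemma passes from neighbornets on $X$ to neighbornets on the block.

\begin{lemma} \label{obstruction}
Let $T$ be a transitive (respectively normal) neighbornet on $X$. There are transitive (respectively normal) neighbornets $T_i$ on $Y$, for $i \in I$, and sets $F_x \in \F_x$, for $x \in D$, such that
\[ \{i\} \times T_i\bigl(U^{\theta_x(i)}_0\bigr) \subseteq T(x) \qquad \text{for all } i \in F_x. \]
\end{lemma}
\begin{proof}
Choose a neighbornet $S$ of the same kind as $T$ with $S^2 \subseteq T$, and let $T_i$ be its restriction to the copy $\{i\} \times Y$. Choose $N(x, F, k) \subseteq S(x)$ and put $F_x = \{i \in F \mid h_x(i) \geq k\}$. For $i \in F_x$ we have $\{i\} \times U^{\theta_x(i)}_0 \subseteq S(x)$, and the assertion follows by applying $S$.
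\end{proof}

\section{Normal examples} \label{normal section}

We now describe a scaffold whose glued space is normal as soon as the block is. Its coordinates indexed by subsets of $D$, as well as its factor $\omega$, come from Bing's Examples~G and~H \cite{Bing}. To these we add coordinates that select the indices $\theta$. We also enlarge the filters by all dense open sets.

\subsection{The generic scaffold}

Let $Y$ be a block, $\kappa = |\Theta|$, and let $D$ be a set of cardinality $\lambda = (2^\kappa)^+$. Put
\[ P = 2^{\Pow(D)} \times \Theta^D, \]
and regard its elements as functions on the disjoint union of $\Pow(D)$ and $D$. A \emph{condition} is a restriction $q$ of an element of $P$ to at most $\kappa$ coordinates, and $[q] \subseteq P$ denotes the set of its extensions. We give $P$ the topology with the clopen sets $[q]$ as a base.

A union of at most $\kappa$ pairwise compatible conditions is a condition. It follows that an intersection of at most $\kappa$ open sets is open. By building an increasing chain of conditions it also follows that
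\begin{equation} \label{baire}
\text{an intersection of at most $\kappa$ dense open subsets of $P$ is dense and open.}
\end{equation}
For $x \in D$, an \emph{$x$-condition} is a condition $q$ with $\dom q \subseteq \Pow(D)$ such that, for each $E \in \dom q$, we have $q(E) = 1$ if and only if $x \in E$.

\begin{definition}
The \emph{generic scaffold} for $Y$ has $I = P \times \omega$, $\theta_x(p, n) = p(x)$ and $h_x(p, n) = h(p, n) = n$. The filter $\F_x$ is generated by the sets
\[ ([q] \cap G) \times \{n \mid n \geq k\}, \]
where $q$ is an $x$-condition, $G \subseteq P$ is dense and open, and $k \in \omega$.
\end{definition}

These generators are non-empty and closed under finite intersections. Axiom (S1) is clear, and (S2) holds with $F = \{p \mid p(\{x\}) = 1\} \times \omega$.

\subsection{The main theorem}

\begin{proposition} \label{generic}
Let $X$ be the space glued from a block $Y$ along its generic scaffold.
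\begin{enumerate}[label=\textup{(\alph*)}]
\item If $Y$ is of transitive type then $X$ is not orthocompact. If $Y$ is of normal type then $X$ does not have the Lebesgue property.
\item If $Y$ is a normal space then so is $X$.
\end{enumerate}
\end{proposition}
The proof uses Lemmas~\ref{saturation} and~\ref{clopen} below.
\begin{proof}
(a) Consider the open cover that consists of $I \times Y$ and the sets $N(x, I, 0)$. Suppose that it is refined by a transitive (respectively normal) neighbornet $T$. Then $T(x) \subseteq N(x, I, 0)$, since no other member of the cover contains $x$. Let $T_i$ and $F_x$ be as in Lemma~\ref{obstruction}. Each $T_i$ escapes, so that we can choose $\theta(i) \in \Theta$ with
\[ T_i\bigl(U^{\theta(i)}_0\bigr) \not\subseteq U^{\theta(i)}_{h(i)}. \]
Apply Lemma~\ref{saturation} to $A = D$ and pick any $i$ in the resulting set $F$. There is $x \in D$ with $i \in F_x$ and $\theta_x(i) = \theta(i)$. Hence $\{i\} \times T_i(U^{\theta(i)}_0) \subseteq N(x, I, 0)$. But $N(x, I, 0)$ meets the copy $\{i\} \times Y$ in $\{i\} \times U^{\theta(i)}_{h(i)}$, which is a contradiction.

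(b) Let $H_0$ and $H_1$ be disjoint closed sets and put $E = H_1 \cap D$. The set
\[ X_1 = E \cup \bigl(\{p \mid p(E) = 1\} \times \omega \times Y\bigr) \]
and its complement $X_0$ are both open. The open set $O = (X_0 \setminus H_1) \cup (X_1 \setminus H_0)$ contains $D$, so that by Lemma~\ref{clopen} there is a clopen set $C$ with $D \subseteq C \subseteq O$. Then $H_e \cap C \subseteq X_e$ for $e = 0, 1$. The clopen set $X \setminus C$ is a topological sum of closed subspaces of $Y$. It is therefore normal, and contains disjoint open sets $O_e \supseteq H_e \setminus C$. The disjoint open sets $(X_e \cap C) \cup O_e$ separate $H_0$ and $H_1$.
\end{proof}

\begin{theorem} \label{main}
There are zero-dimensional normal Hausdorff spaces $X$ and $X'$ such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $X$ admits a Lebesgue quasi-uniformity but is not orthocompact;
\item $X'$ is preorthocompact but admits no Lebesgue quasi-uniformity.
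\end{enumerate}
Each of them is a countable union of closed paracompact subspaces.
\end{theorem}
\begin{proof}
Glue the blocks $L_2$ and $L_1$ of Proposition~\ref{lindelof block} along their generic scaffolds, and apply Propositions~\ref{glued} and~\ref{generic}. The glued space of a block $Y$ is the union of the closed sets $D$ and $P \times \{n\} \times Y$, for $n \in \omega$. These are paracompact when $Y$ is.
\end{proof}

\begin{corollary} \label{luzin corollary}
If there is a Luzin set then $X$ and $X'$ can be chosen perfectly normal, and such that every subspace of $X$ has the Lebesgue property and every subspace of $X'$ is preorthocompact.
\end{corollary}
\begin{proof}
Use instead the blocks $Y$ of Proposition~\ref{baire block}, with $S$ a Luzin set. By Lemma~\ref{luzin} they are paracompact and perfectly normal, and by Lemma~\ref{hereditarily orthocompact} their subspaces are orthocompact. In each of the closed subspaces $D$ and $P \times \{n\} \times Y$ every open set is an $F_\sigma$-set. Hence the same holds in the glued space. The remaining assertions follow from Propositions~\ref{glued} and~\ref{generic}.
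\end{proof}

\begin{remark}
Theorem~\ref{main} compares with the earlier examples as follows.
\begin{enumerate}[label=-]
\item Like Kofner's space our spaces are subparacompact. Hence they cannot be collectionwise normal and, under the product measure extension axiom, no spaces with the properties listed in the theorem are first countable.
\item Kofner's space is perfect in ZFC, whereas we obtain perfect normal examples only from a Luzin set.
\end{enumerate}
We do not know whether there are perfectly normal examples in ZFC. Nor do we know whether the implications \eqref{chain} can be reversed for collectionwise normal spaces, or for locally compact Hausdorff spaces.
\end{remark}

\subsection{Lemmas used in the proof of Proposition~\ref{generic}}

We use the following case of the $\Delta$-system lemma, see Theorem~II.1.6 of \cite{Kunen}. Any family of $\lambda = (2^\kappa)^+$ sets, each of cardinality at most $\kappa$, has a subfamily of $\lambda$ sets whose pairwise intersections all coincide.

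\begin{lemma} \label{saturation}
Let $A \subseteq D$ have cardinality $\lambda$ and let $F_x \in \F_x$ for each $x \in A$. There are $x_0 \in A$ and $F \in \F_{x_0}$ with the following property: for all $i \in F$ and $\theta \in \Theta$ there is $x \in A$ such that $i \in F_x$ and $\theta_x(i) = \theta$.
\end{lemma}
\begin{proof}
Choose generators $([q_x] \cap G_x) \times \{n \mid n \geq k_x\} \subseteq F_x$. Apply the $\Delta$-system lemma to the domains of the $q_x$, and use that there are at most $2^\kappa$ conditions with any given domain. We obtain $A' \subseteq A$ of cardinality $\lambda$, a number $k$ and a condition $q$ such that $k_x = k$ and $q \subseteq q_x$ for all $x \in A'$, and such that the sets $\dom q_x \setminus \dom q$, for $x \in A'$, are pairwise disjoint.

For $\theta \in \Theta$ consider the open set
\[ O_\theta = \bigcup_{x \in A'} \{p \in [q_x] \cap G_x \mid p(x) = \theta\} \subseteq [q]. \]
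It is dense in $[q]$. Indeed let $r \supseteq q$ be a condition. Since $|\dom r| \leq \kappa$ there is $x \in A'$ such that $x \notin \dom r$ and $\dom q_x \setminus \dom q$ misses $\dom r$. Then $r' = r \cup q_x \cup \{(x, \theta)\}$ is a condition, and $\emptyset \neq [r'] \cap G_x \subseteq [r] \cap O_\theta$.

By \eqref{baire} the set $G = \bigcap_{\theta \in \Theta} \bigl(O_\theta \cup (P \setminus [q])\bigr)$ is dense and open. Let $x_0$ be any point of $A'$. Then $q$ is an $x_0$-condition, so that $F = ([q] \cap G) \times \{n \mid n \geq k\}$ belongs to $\F_{x_0}$. If $(p, n) \in F$ then $p \in O_\theta$ for every $\theta$, and this is the required property.
\end{proof}

\begin{lemma} \label{clopen}
In the space glued along the generic scaffold, every open set $O \supseteq D$ contains a clopen set $C \supseteq D$.
\end{lemma}
\begin{proof}
Put $J = \{i \in I \mid \{i\} \times Y \subseteq O\}$ and $A = \{x \in D \mid J \notin \F_x\}$. For each $x \in A$ choose $N(x, F_x, k_x) \subseteq O$, with $h \geq k_x$ on $F_x$.

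We claim that $|A| \leq 2^\kappa$. Otherwise let $x_0 \in A$ and $F \in \F_{x_0}$ be given by Lemma~\ref{saturation}. For each $i \in F$ there is $x \in A$ with $i \in F_x$ and $\theta_x(i) = *$, so that $\{i\} \times Y \subseteq N(x, F_x, k_x) \subseteq O$. Thus $F \subseteq J$, which contradicts $x_0 \in A$.

By the claim there is a family $\mathcal E$ of at most $\kappa$ subsets of $D$ that separates the points of $A$. The $x$-conditions with domain $\mathcal E$, for $x \in A$, are pairwise incompatible. We can therefore shrink the sets $F_x$, for $x \in A$, to make them pairwise disjoint. Now put
\[ C = D \cup (J \times Y) \cup \bigcup_{x \in A} N(x, F_x, k_x) \subseteq O. \]
This set is open because it contains $N(x, J, 0)$ for each $x \in D \setminus A$. It meets each copy of $Y$ in the whole copy, in the empty set, or in a single set of the form $\{i\} \times U^\theta_j$. All of these are closed and $C$ contains $D$, so that $C$ is closed.
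\end{proof}

\section{Countable covers} \label{countable section}

The cover used in Proposition~\ref{generic} has a separate member for each point of $D$. To obtain a countable cover we make each $\theta_x$ constant, and merge the members that belong to the same index. This requires heights $h_x$ that depend on the index. To keep the filters countably generated we use van Douwen's method of assigning distinct limit points to countable sets \cite{vanDouwen}.

In this section $Y = K_2(\omega)$ is the block of Proposition~\ref{baire block}, with $S = \omega^\omega$.

\subsection{A sequential scaffold}

Let $I$ be the set of pairs $(\alpha, c)$ with $\alpha \colon \omega^{<\omega} \to \omega$ and $c$ a point of the Cantor set $\{0,1\}^\omega$. For $t \in \omega^{<\omega}$ and $E \subseteq I$ put
\[ \Lambda(t, E) = \{c \mid \text{for each $n$ there is $(\alpha, c') \in E$ with $\alpha(t) \geq n$ and $c'|n = c|n$}\}. \]
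This is a closed subset of the Cantor set. Let $D$ be the set of pairs $x = (t, E)$ such that $E$ is countable and $\Lambda(t, E)$ is uncountable.

\begin{lemma} \label{guess}
For every map $\tau \colon I \to \omega^{<\omega}$ there is $(t, E) \in D$ with $E \subseteq \tau^{-1}(t)$.
\end{lemma}
\begin{proof}
For each $c$ there is $t$ such that $\{\alpha(t) \mid \tau(\alpha, c) = t\}$ is unbounded. Indeed otherwise choose a strict upper bound $\beta(t)$ of this set for each $t$. Then $t = \tau(\beta, c)$ satisfies $\beta(t) < \beta(t)$, which is absurd.

The same $t$ works for uncountably many $c$, so that $\Lambda(t, \tau^{-1}(t))$ is uncountable. For each $n$ and each binary sequence $\sigma$ of length $n$ choose a point $(\alpha, c') \in \tau^{-1}(t)$ with $\alpha(t) \geq n$ and $c'|n = \sigma$, if there is one. The chosen points form a countable set $E$ with $\Lambda(t, E) = \Lambda(t, \tau^{-1}(t))$.
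\end{proof}

We have $|D| \leq \mathfrak c$, while $\Lambda(t, E)$ has cardinality $\mathfrak c$ for each $(t, E) \in D$. By transfinite recursion we can therefore choose pairwise distinct points $c_x \in \Lambda(t, E)$, one for each $x = (t, E) \in D$. Next choose a sequence of points $i^x_n = (\alpha_n, c_n) \in E$ such that $\alpha_n(t)$ is strictly increasing in $n$ and $c_n|n = c_x|n$. Let $\F_x$ be the filter generated by the tails of this sequence, and put
\[ \theta_x(\alpha, c) = t \qquad \text{and} \qquad h_x(\alpha, c) = \alpha(t). \]
Axiom (S1) holds because $\alpha_n(t)$ tends to infinity. The sequence $(i^x_n)$ is injective and its second coordinates converge to $c_x$. Hence the sequences of distinct points of $D$ have only finitely many terms in common, which gives (S2). We have thus defined a scaffold for $Y$.

\subsection{Failure of countable orthocompactness}

\begin{theorem} \label{countable}
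There is a zero-dimensional quasi-metrisable Hausdorff space that is not countably orthocompact, and all of whose subspaces admit a Lebesgue quasi-uniformity.
\end{theorem}
\begin{proof}
Let $X$ be glued from $K_2(\omega)$ along the scaffold above. By Lemma~\ref{hereditarily orthocompact} and Proposition~\ref{glued} it is zero-dimensional and Hausdorff, and all its subspaces have the Lebesgue property. The filters $\F_x$ are countably generated, and $(B_k)$ induces a basic normal sequence on $I \times Y$ with first term $V$. Hence $X$ is quasi-metrisable by Proposition~\ref{round}(c).

For $t \in \omega^{<\omega}$ let $C_t$ be the union of the sets $N(x, I, 0)$ over all $x \in D$ of the form $(t, E)$. Together with $I \times Y$ these sets form a countable open cover of $X$. Its only member containing the point $(t, E)$ is $C_t$. Moreover, for $i = (\alpha, c)$,
\begin{equation} \label{trace}
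C_t \cap (\{i\} \times Y) \subseteq \{i\} \times U^t_{\alpha(t)}.
\end{equation}

Suppose that the cover has an interior-preserving open refinement. By Lemma~\ref{interior preserving} it is refined by a transitive neighbornet $T$. Let $T_i$ and $F_x$ be as in Lemma~\ref{obstruction}. By the final assertion of Proposition~\ref{baire block} there is a map $\tau \colon I \to \omega^{<\omega}$ such that
\[ T_i\bigl(U^{\tau(i)}_0\bigr) \not\subseteq U^{\tau(i)}_j \qquad \text{for all $i$ and $j$.} \]
Lemma~\ref{guess} supplies $x = (t, E) \in D$ with $\tau = t$ on $E$. The set $F_x$ contains a tail of the sequence $(i^x_n)$, and hence a point $i = (\alpha, c)$ of $E$. Then $\{i\} \times T_i(U^t_0) \subseteq T(x) \subseteq C_t$. By \eqref{trace} it follows that $T_i(U^t_0) \subseteq U^t_{\alpha(t)}$, which contradicts $\tau(i) = t$.
\end{proof}

\end{document}
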